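\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Lemma}[Proposition]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\oo}{\mathfrak o}
\newcommand{\St}{\mathrm{St}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{The \'etale cohomology of the $p$-adic symmetric spaces of
orthogonal groups}
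\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
The symmetric space of Darmon, Gehrmann and Lipnowski is obtained from
a quadric over a local field by removing the tangent hyperplanes at all
rational points. We compute its \'etale cohomology with compact support
in every dimension and every degree, for coefficients of odd order
invertible in the field. Over a $p$-adic field this order may be
divisible by $p$.

\section{Introduction}

The subject of this paper is the cohomology of the non-archimedean
symmetric spaces attached to orthogonal groups. Darmon, Gehrmann and
Lipnowski \cite{DGL} introduced these spaces as the domains of
definition of rigid meromorphic cocycles in several variables. They
take over the role of the $p$-adic upper half plane in the theory of
real quadratic singular moduli of Darmon and Vonk \cite{DV}.

Here is their definition. Let $V$ be a non-degenerate isotropic
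quadratic space of dimension $n\geq3$ over a non-archimedean local
field $K$. Let $Q\subset\PP(V)$ be its quadric, of dimension $d=n-2$.
Then
$$X=Q\setminus\bigcup_{w\in Q(K)}\PP(w^\perp)$$
is a Stein space with an action of $G=O(V)(K)$. Equivalently, $X$ is
the complement in $Q$ of all rational translates of the divisor which
bounds the open Schubert cell. It is an open subspace of a period
domain for the special orthogonal group.

We determine the groups $H^\ast_c(X,\Lambda)$ for $\Lambda=\Z/N\Z$,
where $N$ is odd and invertible in $K$. They vanish outside the degrees
$d,\dots,2d$. For $0\leq i\leq d$ there is an exact sequence
$$0\to\Big(\ker(A^{d-i}\twoheadrightarrow B_{i,i+1})\oplus
B_{i,i}\Big)(-i)\to H^{d+i}_c(X,\Lambda)\to B_{i+1,i}(-i-1)\to0$$
of representations of $G$ and of the Galois group of $K$. The
representations $A^r$ are those which occur in the cohomology of the
complement of the same hyperplanes in $\PP(V)$. The representation
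$B_{i,j}$ is compactly induced from the stabilizers of the
decompositions $V=U^\perp\oplus U$ in which $U$ has dimension $2i+2$
and Witt index $j$. The factor $O(U)$ acts through a twist of its
Steinberg representation. Precise definitions are given in Section 2.
We do not treat coefficients of even order, and we do not determine the
extension class of the sequence.

The formula shows that for $n\geq5$ the space $X$ differs from
Drinfeld's upper half space in two ways. Its compactly supported
cohomology is not admissible, and for $N$ prime to the residue
characteristic its cohomology ring is not generated in degree one.

Let us describe what was known. For $n=3$ the space $X$ is the upper
half plane. For $n=4$ it is a form of a product of two upper half
planes. Gehrmann and Sprehe \cite{GS} used this to compute its
invertible functions and its Picard group. We know of no computation of
the cohomology of $X$ for any $n\geq5$. The cohomology of Drinfeld's
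space in any dimension is due to Schneider and Stuhler \cite{SS}, and
with $p$-adic coefficients to Colmez, Dospinescu and Nizio\l\
\cite{CDN}. Iovita and Spiess \cite{IS} treated complements of compact
families of hyperplanes in projective space. Orlik \cite{O1}, \cite{O2}
computed the compactly supported cohomology of basic period domains,
and Colmez, Dospinescu, Hauseux and Nizio\l\ \cite{CDHN} extended this
to $p$-torsion coefficients. The results on period domains rest on the
contractibility of the destabilizing part of the Tits building. This is
not available for $X$, because the hyperplane sections attached to
opposite vertices of the building can meet.

Our proof uses Orlik's sheaves of locally constant sections over a
profinite set \cite{O1}, \cite{O2}. Like Schneider and Stuhler, we
index by tuples of hyperplanes. The linear sections of $Q$ which then
occur can be arbitrarily singular. The new point is to stratify the
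tuples by the rank of their Gram matrix. The primitive cohomology in a
given degree lives on a single stratum. On that stratum a tuple can be
separated, up to quasi-isomorphism, into a non-degenerate part and a
totally isotropic part.

Section 2 contains the statement of the theorem. In Section 3 we
construct a resolution of the extension by zero of the constant sheaf
on $X$. Section 4 treats the combinatorics of tuples of isotropic
lines. In Section 5 we evaluate the resulting spectral sequence.

\section{Notation and the main result}

Let $K$ be a non-archimedean local field of characteristic $\neq2$ and
of residue characteristic $p$. Let $\Gamma_K$ be its absolute Galois
group and $C$ the completion of an algebraic closure. We fix an odd
integer $N>1$ which is invertible in $K$ and put $\Lambda=\Z/N\Z$.

Let $V,n,d,Q,G$ be as in the introduction, where $\PP(V)$ is the space
of lines in $V$. We regard $P=\PP(V)$, $Q$ and $X$ as Berkovich spaces
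over $C$ and use the \'etale cohomology of \cite{B}. We write $\cH=Q(K)$
for the profinite set of isotropic lines in $V$. For a subspace
$W\subset V$ we write $\cH_W$ for the set of those which lie in $W$.

The symbol $C^\infty$ stands for locally constant functions, and
$\ind$ for unnormalized smooth induction with compact support. For a
function $f$ on $t$-tuples put
$$\delta f(w_0,\dots,w_t)=\sum_{a=0}^t(-1)^a
f(w_0,\dots,\widehat{w_a},\dots,w_t).$$
We need three kinds of smooth representations.

\begin{itemize}
\item For $r\geq0$, let $A^r$ be the $G$-module of all
$f\in C^\infty(\cH^{r+1},\Lambda)$ which satisfy $\delta f=0$ and
vanish on linearly dependent tuples. Thus $A^0=\Lambda$ and
$A^1\cong C^\infty(\cH,\Lambda)/\Lambda$.

\item For a subspace $W$ of dimension $r$, let $\oo(W)$ be the module
of all $f\in C^\infty(\cH_W^r,\Lambda)$ with the same two properties.
We have $\oo(0)=\Lambda$. If $W$ is not spanned by isotropic lines,
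then $\oo(W)=0$.

\item Let $U$ be non-degenerate of Witt index $j$. For $t\geq0$ let
$I_U^t\subset\cH_U^t$ be the set of tuples of pairwise orthogonal
lines. Put $\St(U)=H^j(C^\infty(I_U^\bullet,\Lambda),\delta)$.
\end{itemize}

For $\dim U\geq3$, the restriction of $\St(U)$ to $SO(U)$ is the
Steinberg representation; see the remark at the end of Section 4. If
$U$ is anisotropic, then $\St(U)=\Lambda$. If $U$ is a hyperbolic
plane, then $\St(U)=\det$.

For $U$ of even dimension, let $\chi_U:\Gamma_K\to\{\pm1\}$ describe
the action on the two families of maximal isotropic subspaces of
$U\otimes C$. It is the character of the discriminant of $U$. For
$i\geq0$ we set
$$B_{i,j}=\bigoplus_U\ \ind_{O(U^\perp)\times O(U)}^{\,G}
\Big(\oo(U^\perp)\boxtimes(\St(U)\otimes\det)\Big)\otimes\chi_U .$$
Here $U$ runs through representatives of the finitely many $G$-orbits
of non-degenerate subspaces of $V$ of dimension $2i+2$ and Witt index
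$j$. Anisotropic forms over $K$ have dimension at most four. Hence
$B_{i,j}=0$ unless $2i\leq d$ and $j\in\{i-1,i,i+1\}$. The character
$\chi_U$ is non-trivial exactly when $j=i$.

\begin{Theorem}\label{main}
The group $H_c^m(X,\Lambda)$ vanishes unless $d\leq m\leq2d$. For
$0\leq i\leq d$ there is a surjective $G$-homomorphism
$\rho_i:A^{d-i}\to B_{i,i+1}$ and an exact sequence of
$G\times\Gamma_K$-modules
$$0\to(\ker\rho_i\oplus B_{i,i})(-i)\to H_c^{d+i}(X,\Lambda)
\to B_{i+1,i}(-i-1)\to0 .$$
\end{Theorem}

The group $\Gamma_K$ acts trivially on $A^{d-i}$. The map $\rho_i$ is
explicit. Let $U\subset V$ be split of dimension $2i+2$. Consider the
tuples $(\sigma,\tau)$ in which $\sigma$ is a basis of $U^\perp$
consisting of isotropic lines and $\tau$ is a basis of a maximal
isotropic subspace of $U$. Then $\rho_i(f)$ is the class of the function
$(\sigma,\tau)\mapsto\pm f(\sigma,\tau)$, where the sign is given by the
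family of the span of $\tau$.

\medskip\noindent{\bf Examples:}
For $2i>d$ the theorem gives $H_c^{d+i}(X,\Lambda)=A^{d-i}(-i)$.

For $n=3$ we get $H_c^1=A^1$, the Steinberg representation.

Let $V$ be split of dimension four, so that
$\cH=\PP^1(K)\times\PP^1(K)$. Then $H_c^3(1)$ is the kernel of the map
from $A^1$ onto the Steinberg representation of $SO(V)$. This agrees
with the K\"unneth formula.

For $n=5$ the non-zero groups are
$$H_c^3=\ker\rho_0\oplus B_{0,0},\quad H_c^4=A^2(-1),\quad
H_c^5=A^1(-2),\quad H_c^6=\Lambda(-3).$$
Two different Tate twists in one degree first occur for $n=6$ and Witt
index one.

\begin{Corollary}\label{cor}
Let $n\geq5$.
\begin{itemize}
\item[(a)] The representation $H_c^{2d-2}(X,\Lambda)$ of $G$ is not
admissible.
\item[(b)] If $N$ is prime to $p$, then the algebra $H^\ast(X,\Lambda)$
is not generated by $H^1(X,\Lambda)$.
\end{itemize}
\end{Corollary}

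\section{The fundamental complex}

Let $Z\subset P$ be a closed subset and $u$ the inclusion of its
complement. We denote by $\Lambda_Z$ the \'etale sheaf
$\Lambda/u_!\Lambda$ on $P$. Two general facts will be used. First,
since $P$ is compact, its \'etale cohomology commutes with filtered
colimits of sheaves (\cite{B}, 5.2). Second, if $Z$ is Zariski closed,
then $H^\ast(P,\Lambda_Z)$ is the \'etale cohomology of the projective
variety $Z$. This comparison holds for all torsion coefficients
(\cite{B}, 7.1).

Let $T$ be a profinite set. By a {\it family} over $T$ we mean a closed
subset $\cZ\subset P\times T$ with Zariski closed fibres $Z_x$. For a
compact open $O\subset T$ the set $Z_O=\bigcup_{x\in O}Z_x$ is compact.
Following \cite{O1}, \cite{O2} we put
$$F(\cZ)=\varinjlim\ \bigoplus_{O\in c}\Lambda_{Z_O},$$
where $c$ runs through the finite partitions of $T$ into compact open
sets. Let $\cE^q(\cZ)$ be the sheaf on $T$ associated with
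$O\mapsto H^q(P,\Lambda_{Z_O})$.

\begin{Lemma}\label{family}
(a) The stalk of $F(\cZ)$ at a geometric point over $y\in P$ is
$C^\infty(T_y,\Lambda)$, where $T_y=\{x\in T;\ y\in Z_x\}$.

(b) We have $H^q(P,F(\cZ))=\Gamma(T,\cE^q(\cZ))$ and
$\cE^q(\cZ)_x=H^q(Z_x,\Lambda)$.
\end{Lemma}

\proof The stalk of $\Lambda_{Z_O}$ is $\Lambda$ if $O$ meets the
closed set $T_y$, and it is zero otherwise. This gives (a). Every open
covering of $T$ is refined by a finite partition. So the first identity
in (b) follows by commuting cohomology with the colimit. Since $T_y$ is
closed for all $y$, we have
$\varinjlim_{O\ni x}\Lambda_{Z_O}=\Lambda_{Z_x}$. This gives the second
identity. \qed

The construction is functorial. Let $\cZ'$ be a family over $T'$, and
let $\phi:T'\to T$ be continuous with $Z'_x\subset Z_{\phi(x)}$ for all
$x$. Then restriction defines morphisms
\begin{equation}\label{funct}
F(\cZ)\to F(\cZ'),\qquad\phi^{-1}\cE^q(\cZ)\to\cE^q(\cZ').
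\end{equation}

Let $h\in H^2(P,\Lambda(1))$ be the hyperplane class. Suppose that all
fibres of $\cZ$ are linear subspaces. Then $h^i$ generates all stalks of
$\cE^{2i}(\cZ)(i)$. Therefore
\begin{equation}\label{linear}
\cE^{2i}(\cZ)=\Lambda(-i)\ \mbox{ on the closed set }\
\{x;\ \dim Z_x\geq i\},
\end{equation}
extended by zero.

We now take $T^t=\cH^t$ for $t\geq0$. The set $T^0$ consists of the
empty tuple. Let $d_a:T^{t+1}\to T^t$ omit the entry with index $a$.
For a tuple $x$ let $\spn x\subset V$ be its span. For a subspace $W$
put $Q_W=Q\cap\PP(W^\perp)$. The function
$|(y,w)|/(\|y\|\,\|w\|)$ is continuous on $P\times\cH$. Hence the
spaces $\PP(\spn x^\perp)$ form a family over $T^t$, and so do the
quadrics $Q_{\spn x}$. Let $F^t$ and $\cE^{q,t}$ be the sheaves
attached to the family of quadrics. By (\ref{funct}), the alternating
sums of the maps induced by the $d_a$ make $F^\bullet$ a complex.

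\begin{Theorem}\label{resolution}
Let $F$ be the extension by zero of the constant sheaf $\Lambda$ from
$X$ to $P$. Then
$$0\to F\to F^0\to F^1\to F^2\to\cdots$$
is exact. Consequently there is a $G\times\Gamma_K$-equivariant
spectral sequence
\begin{equation}\label{ss}
E_1^{t,q}=\Gamma(T^t,\cE^{q,t})\Longrightarrow H_c^{t+q}(X,\Lambda).
\end{equation}
\end{Theorem}

\proof All these sheaves are supported on $Q$. For $y\in Q$ let $\cH_y$
be the set of $w\in\cH$ with $y\in\PP(w^\perp)$. By Lemma \ref{family}
the stalk of $F^\bullet$ at $y$ is
$$\Lambda\to C^\infty(\cH_y,\Lambda)\to C^\infty(\cH_y^2,\Lambda)
\to\cdots$$
If $y\in X$, then $\cH_y$ is empty and only the first term remains.
Otherwise choose $w\in\cH_y$. Then the operator
\begin{equation}\label{cone}
(\kappa f)(x)=(-1)^tf(x,w),\qquad x\mbox{ of length }t,
\end{equation}
satisfies $\delta\kappa+\kappa\delta=\mathrm{id}$. \qed

\section{Tuples of isotropic lines}

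In this section $V$ may be any non-degenerate quadratic space over
$K$. For a subspace $W$ let $g(W)=\dim W/(W\cap W^\perp)$. For a tuple
$x$ we put $\rk(x)=\dim\spn x$ and $g(x)=g(\spn x)$. The latter is the
rank of the Gram matrix of $x$. Both functions are lower semicontinuous
and do not increase under the maps $d_a$.

A {\it subcomplex} of $T=(T^t)_t$ is a collection $Z$ of closed subsets
$Z^t\subset T^t$ which is stable under all $d_a$. A {\it stratum} is a
difference $S=Z\setminus Z'$ of subcomplexes $Z'\subset Z$. A
{\it coefficient system} $\cA$ consists of abelian sheaves $\cA^t$ on
$T^t$ and morphisms $d_a^{-1}\cA^t\to\cA^{t+1}$ which satisfy the
simplicial identities. We put
$$C^t(S,\cA)=\Gamma_c(S^t,\cA^t)
=\ker\big(\Gamma(Z^t,\cA^t)\to\Gamma(Z'^t,\cA^t)\big).$$
These groups form a complex, with cohomology $H^\ast(S,\cA)$. The
functor $\Gamma_c$ is exact on locally compact totally disconnected
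spaces. So $C^\bullet(S,\cA)$ is exact in $\cA$, and every subcomplex
$J$ gives an exact sequence
\begin{equation}\label{excision}
0\to C^\bullet(S\setminus J,\cA)\to C^\bullet(S,\cA)
\to C^\bullet(S\cap J,\cA)\to0.
\end{equation}
We call a subcomplex a {\it cone} if it is stable under
$x\mapsto(x,w)$ for some $w\in\cH$. By (\ref{cone}), a cone has no
cohomology with constant coefficients.

\begin{Lemma}\label{fibres}
Let $S$ be a stratum and let $Y$ be a locally compact totally
disconnected space. Let $f:S^t\to Y$, $t\geq0$, be continuous maps with
$f(d_ax)=f(x)$ whenever $x$ and $d_ax$ lie in $S$. Then $H^t(S,\cA)=0$
if and only if $H^t(f^{-1}(y),\cA)=0$ for all $y\in Y$.
\end{Lemma}

\proof The differential of $C^\bullet(S,\cA)$ is linear over
$C_c^\infty(Y,\Z)$. Non-degenerate modules over this ring are the same
as sheaves on $Y$ (compare \cite{BZ}, \S1). The stalk of our complex at
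$y$ is $C^\bullet(f^{-1}(y),\cA)$. \qed

Let $S_W$ be the stratum of tuples with span $W$. For $s\geq0$ let
$J_s$ be the set of tuples which can be written as a concatenation
$x=(\sigma,\tau)$ such that $\rk(\sigma)\leq s$ and every entry of
$\tau$ is orthogonal to every entry of $x$. Either part may be empty.
Each of the finitely many positions of the cut defines a closed set, so
$J_s$ is a subcomplex.

Part (a) of the next statement is a profinite form of Folkman's theorem
on geometric lattices \cite{F}; compare also \cite{SS}, \cite{IS}. The
proof is by complementation with respect to an atom, as in \cite{BW}.

\begin{Proposition}\label{folkman}
Let $W\subset V$ be a subspace and $M$ an abelian group.

(a) We have $H^t(S_W,M)=0$ for $t\neq\dim W$. In degree $\dim W$ the
group $H^t(S_W,\Z)$ is torsion-free, and
$H^t(S_W,M)=H^t(S_W,\Z)\otimes M$. For $M=\Lambda$ this group is
$\oo(W)$, and it is non-zero if $W$ is spanned by isotropic lines.

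(b) If $g(W)=s$, then $H^\ast(S_W\setminus J_s,M)=0$.
\end{Proposition}

\proof For $w\in\cH_W$ consider the subcomplexes
$$Z_0=\{x;\ \spn x\subset W\},\quad Z_1=\{x;\ \spn x\subsetneq W\},
\quad Z_2=\{x;\ \spn x+w\subsetneq W\}.$$
Both $Z_0$ and $Z_2$ are cones, and $S_W=Z_0\setminus Z_1$. Applying
(\ref{excision}) twice we get
\begin{equation}\label{shift}
H^t(S_W,M)\cong H^{t-1}(Z_1\setminus Z_2,M).
\end{equation}
The span maps $Z_1\setminus Z_2$ continuously to the space of
hyperplanes $W'\subset W$ complementary to $w$. The fibres are the
strata $S_{W'}$.

(a) The case $W=0$ is clear. If $W$ is not spanned by isotropic lines,
then $S_W$ is empty. Otherwise the vanishing follows from
(\ref{shift}) and Lemma \ref{fibres} by induction on $\dim W$. So does
the non-vanishing, since some $W'$ is again spanned by isotropic lines.
The complex $C^\bullet(S_W,M)$ is obtained by tensoring the
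torsion-free complex $C^\bullet(S_W,\Z)$ with $M$. As the vanishing
holds for all $M$, the universal coefficient theorem gives the second
assertion. Finally, the complex begins in degree $\dim W$. Its
cohomology there is the group of cocycles, which for $M=\Lambda$ is
$\oo(W)$.

(b) We use induction on the dimension of $R=W\cap W^\perp$. If $R=0$,
then $S_W\subset J_s$. Otherwise take for $w$ a line in $R$. It is
isotropic and orthogonal to $W$. Hence $Z_0\cap J_s$ and $Z_2\cap J_s$
are cones as well. So $Z_0\setminus J_s$ and $Z_2\setminus J_s$ have no
cohomology, and as before
$$H^t(S_W\setminus J_s,M)\cong
H^{t-1}\big((Z_1\setminus Z_2)\setminus J_s,M\big).$$
Every complement $W'$ of $w$ satisfies $g(W')=s$ and has a smaller
radical than $W$. We conclude by Lemma \ref{fibres}. \qed

We say that a coefficient system $\cA$ is {\it determined by spans} if
its restriction to each $S_W$ is a constant system. We denote the value
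of this system by $\cA(W)$.

\begin{Corollary}\label{rank}
Let $\cA$ be determined by spans, and let $S$ be a stratum which is a
union of strata $S_W$. Then $H^t(S,\cA)=0$, unless $S$ contains a
non-empty $S_W$ with $\dim W=t$ and $\cA(W)\neq0$.
\end{Corollary}

\proof Filter $S$ by the rank. On the part of a fixed rank the span is
a continuous map to a Grassmannian. Now use Lemma \ref{fibres} and
Proposition \ref{folkman} (a). \qed

\begin{Corollary}\label{A}
If $V$ is isotropic, then $H^t(\{\rk\leq r\},\Lambda)$ is $A^r$ for
$t=r$ and zero for $t\neq r$.
\end{Corollary}

\proof Since $T$ is a cone, we have
$H^t(\{\rk\leq r\},\Lambda)\cong H^{t+1}(\{\rk>r\},\Lambda)$. By
Corollary \ref{rank} the left side vanishes for $t>r$, and the right
side for $t<r$. The complex on the right begins in degree $r+1$, where
its cocycles are the elements of $A^r$. \qed

We turn to the strata $G_s=\{g=s\}$.

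\begin{Proposition}\label{gram}
(a) If $\cA$ is determined by spans, then restriction is an isomorphism
$H^\ast(G_s,\cA)\to H^\ast(G_s\cap J_s,\cA)$.

(b) The elements of $G_s\cap J_s$ are the tuples $(\sigma,\tau)$ in
which $W=\spn\sigma$ is non-degenerate of dimension $s$ and
$\tau\in I_{W^\perp}$. The map $(\sigma,\tau)\mapsto W$ satisfies the
hypotheses of Lemma \ref{fibres}. With constant coefficients $M$, the
complex of the fibre over $W$ is
$$C^\bullet(S_W,\Z)\otimes C^\bullet(I_{W^\perp},M).$$
\end{Proposition}

\proof (a) Filter $G_s\setminus J_s$ by the rank. Lemma \ref{fibres}
and Proposition \ref{folkman} (b) show that it has no cohomology.

(b) Write $x\in J_s$ as $(\sigma,\tau)$. Then $g(x)=g(\sigma)$ and
$\rk(\sigma)\leq s$. So $g(x)=s$ means that $\spn\sigma$ is
non-degenerate of dimension $s$. In this case $\tau$ consists precisely
of the entries which lie in the radical of $\spn x$. Hence the cut is
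unique, and its position is locally constant. If we omit an entry, then
either $W$ is unchanged or we leave $G_s$. The assertions follow. \qed

As a by-product we obtain the Solomon--Tits theorem in the form in
which we need it (compare \cite{BS}).

\begin{Proposition}\label{solomon}
Let $U$ be non-degenerate of Witt index $j$. Then $H^t(I_U,M)=0$ for
$t\neq j$.
\end{Proposition}

\proof We take $V=U$, so that $I_U=G_0$, and argue by induction on
$\dim U$. The vanishing for $t>j$ follows from Corollary \ref{rank}.
For the remaining degrees we may assume $j>0$. Then $T$ is a cone, so
it suffices to show that $H^t(G_s,M)=0$ for $s>0$ and $t\leq j$.

By Proposition \ref{gram} we may check this on the fibre over a
non-degenerate $W$ of dimension $s$. By induction and Proposition
\ref{folkman} (a), this fibre has cohomology only in degree $s+j'$,
where $j'$ is the Witt index of $W^\perp$. If the fibre is not empty,
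then $W$ contains a hyperbolic plane $H$. The space $H^\perp$ has Witt
index $j-1$, and $W^\perp$ has codimension $s-2$ in it. Thus
$j'\geq j-1-(s-2)$, that is, $s+j'\geq j+1$. \qed

\noindent{\bf Remark:} Consider the pairs which consist of a non-empty
flag $R_1\subsetneq\dots\subsetneq R_a$ of non-zero totally isotropic
subspaces of $U$ and a non-empty tuple of lines in $R_1$. The locally
constant functions on such pairs form a double complex. Its fibres over
a flag and over a tuple are both cones. So $\St(U)$ is the top reduced
cohomology of the building of isotropic flags, with its profinite
topology. For $\dim U\geq3$ this is the Steinberg representation
\cite{BS}.

\section{The computation}

We return to the situation of Section 2. The $q$-th row of (\ref{ss})
is the complex $C^\bullet(T,\cE^q)$ of the coefficient system
$\cE^q=(\cE^{q,t})_t$. This system is determined by spans, with
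$\cE^q(W)=H^q(Q_W,\Lambda)$. Indeed, a local section comes from a class
on some $Z_O$. Its germs at the points of $O\cap S_W$ are all given by
the restriction of this class to $Q_W$.

Let us list these groups. Put $m=\dim W^\perp$ and
$k=\dim W\cap W^\perp$. The quadratic form on $W^\perp$ has rank
\begin{equation}\label{e}
e=m-k=n-g(W)-2k .
\end{equation}
For $e\geq2$ the variety $Q_W$ is a cone with vertex $\PP^{k-1}$ over a
smooth quadric of dimension $e-2$. For $e\leq1$ its reduced subscheme
is $\PP^{k-1}$. In all cases it is paved by affine spaces. So its
cohomology is free and vanishes in odd degrees. There is one cell in
each of the dimensions $0,\dots,m-2$. If $e$ is even and $m>0$, there
is one more cell, of dimension
\begin{equation}\label{extra}
k+\frac e2-1=\frac{n-g(W)}2-1 .
\end{equation}

From now on we fix $i$ with $0\leq i\leq d$ and put
$$s=n-2i-2=d-2i .$$

The cycle class of the divisor $Q$ is a morphism
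$\Lambda_Q\to\Lambda(1)[2]$ in the derived category of $P$. Tensoring
it with the flat sheaves $\Lambda_Z$ gives Gysin maps
$$H^{2i}(P,\Lambda_{Q\cap Z})\to H^{2i+2}(P,\Lambda_Z)(1).$$
They are natural in $Z$ and send $h^i$ to $2h^{i+1}$. We apply this to
the family of the spaces $\PP(\spn x^\perp)$. By (\ref{linear}) we
obtain a morphism from $\cE^{2i}$ to the system $\cP$ which is
$\Lambda(-i)$ on $\{\rk\leq d-i\}$ and zero elsewhere. It is surjective
because $N$ is odd. We define $\cK$ by the exact sequence
\begin{equation}\label{gysin}
0\to\cK\to\cE^{2i}\to\cP\to0 .
\end{equation}
The system $\cK$ is determined by spans. By (\ref{extra}), the module
$\cK(W)$ is free of rank one if $g(W)=s$, and it is zero otherwise.

Let $K'$ be the compositum of the finitely many quadratic extensions of
$K$. Every non-degenerate form over $K$ of even dimension splits over
$K'$. Consider the compact set of pairs $(x,\Pi)$, where $x\in T^t$ and
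$\Pi\subset V\otimes K'$ is a totally isotropic subspace of dimension
$i+1$ orthogonal to $x$. For such a pair $\PP(\Pi)\subset Q_{\spn x}$.
Let $c$ be a section of $\cE^{2i,t}$. By (\ref{funct}) and
(\ref{linear}), the function
\begin{equation}\label{degree}
(x,\Pi)\longmapsto\deg\big(c_x|_{\PP(\Pi)}\big)\in\Lambda(-i)
\end{equation}
is locally constant.

\begin{Proposition}\label{primitive}
For all $j$ we have $H^{s+j}(T,\cK)\cong B_{i,j}(-i)$ as
$G\times\Gamma_K$-modules.
\end{Proposition}

\proof For $s<0$ both sides vanish, so let $s\geq0$. The stalks of
$\cK$ vanish outside $G_s$. By Proposition \ref{gram} (a) we get
$$H^\ast(T,\cK)=H^\ast(G_s,\cK)=H^\ast(G_s\cap J_s,\cK).$$

Let $\cD$ be the space of non-degenerate subspaces of $V$ of dimension
$s$. By Witt's theorem it is a finite union of open orbits
$G/(O(W)\times O(W^\perp))$. The two families of maximal isotropic
subspaces of $W^\perp\otimes K'$ define a $G$-equivariant double
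covering of $\cD$. Let $\cM$ be the sheaf on $\cD$ of odd locally
constant $\Lambda(-i)$-valued functions on this covering. On its stalk
$\cM_W$, the group $O(W)$ acts trivially, $O(W^\perp)$ acts by $\det$,
and $\Gamma_K$ acts by $\chi_{W^\perp}(-i)$. We claim that on
$G_s\cap J_s$ the system $\cK$ is the inverse image of $\cM$.

Let $x=(\sigma,\tau)\in G_s\cap J_s$ and $W=\spn\sigma$. The quadric
$Q_W$ is smooth of dimension $2i$. Its middle cohomology has as a basis
the classes $\ell,\ell'$ of the two families of linear subspaces. Hence
$\ell-\ell'$ generates $\cK(W)(i)$. This class has degree $1$ on the
members of one family and $-1$ on those of the other. So the degree
identifies $\cK(W)$ with $\cM_W$.

Choose a maximal isotropic $\Pi\subset W^\perp\otimes K'$ which
contains $\spn\tau$. Then $\PP(\Pi)\subset Q_{\spn x}$, and the
restriction of $\ell-\ell'$ to $Q_{\spn x}$ has degree $\pm1$ on
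$\PP(\Pi)$. Since $\cK_x$ is free of rank one, the restriction map
$\cK(W)\to\cK_x$ is bijective. We obtain isomorphisms
$\cK_x\cong\cM_W$. They are equivariant and compatible with the maps
$d_a$. The pairs $(x,\Pi)$ just considered map properly onto
$G_s\cap J_s$. By (\ref{degree}), our isomorphisms therefore carry
local sections to local sections. This proves the claim.

By Proposition \ref{gram} (b) it follows that
$$C^\bullet(G_s\cap J_s,\cK)=\bigoplus_W
\ind_{O(W)\times O(W^\perp)}^{\,G}
\big(C^\bullet(S_W,\Z)\otimes C^\bullet(I_{W^\perp},\cM_W)\big),$$
where $W$ runs through representatives of the orbits in $\cD$. Compact
induction is exact. We conclude by Propositions \ref{folkman} (a) and
\ref{solomon} and the K\"unneth formula. \qed

We have $s+i=d-i$. So the long exact sequence of (\ref{gysin}),
together with Corollary \ref{A} and Proposition \ref{primitive}, shows
that $E_2^{t,2i}=0$ for $|t-(d-i)|>1$. It also yields
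\begin{equation}\label{low}
E_2^{d-i-1,2i}=B_{i,i-1}(-i)
\end{equation}
and an exact sequence
\begin{equation}\label{long}
0\to B_{i,i}\to E_2^{d-i,2i}(i)\to A^{d-i}
\stackrel{\partial}{\longrightarrow}B_{i,i+1}\to E_2^{d-i+1,2i}(i)\to0.
\end{equation}

We put $\rho_i=2\partial$. To compute it, write $f\in A^{d-i}$ as
$\delta f'$. Then $f'h^i$ lifts $2f'$ in (\ref{gysin}), and its
coboundary is $fh^i$. On $G_s\cap J_s$ the function $f$ vanishes unless
$\sigma$ and $\tau$ are linearly independent tuples of lengths $s$ and
$i+1$. In that case $fh^i$ has degree $f(\sigma,\tau)$ on
$\PP(\spn\tau)$. This is the description given in Section 2.

\begin{Proposition}\label{top}
We have $E_2^{d-i+1,2i}=0$. Hence $\rho_i$ is surjective.
\end{Proposition}

\proof By (\ref{long}) we may assume $s\geq0$. Put $r=d-i$ and
$S=\{g\geq s\}$. Suppose that $\dim W>r$, that is,
$\dim W^\perp\leq i+1$. Then $\cE^{2i}(W)\neq0$ only if $W^\perp$ is
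totally isotropic of dimension $i+1$, and in that case $g(W)=s$. By
Corollary \ref{rank} we have $H^{r+1}(T\setminus S,\cE^{2i})=0$. It
remains to show that $H^{r+1}(S,\cE^{2i})=0$.

Let $Y$ be the compact space of totally isotropic subspaces $R\subset V$
of dimension $i+1$. Let $\cL^t$ be the direct image of $\Lambda(-i)$
under the projection
$$\{(x,R)\in T^t\times Y;\ \spn x\subset R^\perp\}\longrightarrow T^t.$$
The system $\cL$ is determined by spans, and (\ref{degree}) defines a
morphism $\theta:\cE^{2i}\to\cL$. By what we have just seen,
$\theta(W)$ is bijective for $\dim W>r$.

Next let $\dim W=r$ and $g(W)\geq s$. In the notation of (\ref{e}) we
have $m=i+2$ and $k\leq r-s=i$, so that $e\geq2$. If $\cL(W)\neq0$,
then $W^\perp$ contains a totally isotropic hyperplane. The form on
$W^\perp$ is then a product of two independent $K$-linear forms. Thus
$Q_W$ is the union of two rational hyperplanes, and $\theta(W)$ is
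bijective. In either case $\theta(W)$ is surjective.

On $S$ the kernel of $\theta$ therefore vanishes in rank $>r$, and its
cokernel vanishes in rank $\geq r$. By Corollary \ref{rank} we get
$H^{r+1}(S,\ker\theta)=0$ and $H^r(S,\mathrm{coker}\,\theta)=0$. Hence
$$H^{r+1}(S,\cE^{2i})\longrightarrow H^{r+1}(S,\cL)$$
is injective.

Finally, $C^\bullet(S,\cL)$ is a complex of $C^\infty(Y,\Z)$-modules.
Its stalk at $R\in Y$ is $C^\bullet(Z\setminus Z',\Lambda(-i))$, where
$$Z=\{x;\ \spn x\subset R^\perp\},\qquad Z'=Z\cap\{g<s\}.$$
Appending a line of $R$ to a tuple in $Z$ does not change the rank of
its Gram matrix. So $Z$ and $Z'$ are cones, and
$H^\ast(S,\cL)=0$. \qed

\noindent{\bf Proof of Theorem \ref{main}:} The only non-zero rows of
(\ref{ss}) are those with $q=2i$ and $0\leq i\leq d$. On the second
page the row $q=2i$ is concentrated in the total degrees $d+i-1$ and
$d+i$. A higher differential which starts in this row ends in total
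degree at least $d+i$, in a row $2i'$ with $i'<i$. Such a row vanishes
in these degrees. Thus the spectral sequence degenerates at $E_2$.

Since $B_{0,-1}=0$, there is no cohomology outside the degrees
$d,\dots,2d$. By (\ref{low}) we get exact sequences
$$0\to E_2^{d-i,2i}\to H_c^{d+i}(X,\Lambda)\to B_{i+1,i}(-i-1)\to0 .$$
By (\ref{long}), $E_2^{d-i,2i}(i)$ is an extension of $\ker\rho_i$ by
$B_{i,i}$. The quadrics $Q_W$ have affine pavings over $K'$. So
$\Gamma_K$ acts on the stalks of $\cE^{2i}(i)$, and hence on this
extension, through the $2$-group $\mathrm{Gal}(K'/K)$. It acts
trivially on $\ker\rho_i$ and through non-trivial characters on
$B_{i,i}$. As $N$ is odd, averaging over this group splits the
extension equivariantly. The surjectivity of $\rho_i$ is Proposition
\ref{top}. \qed

\noindent{\bf Proof of Corollary \ref{cor}:} (a) Take $i=d-2$, so that
$s=6-n$. The target of $\rho_i:A^2\to B_{i,i+1}$ vanishes for $n\geq7$.
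It also vanishes for $n=5$, because $\oo(W)=0$ for an anisotropic line
$W$. For $n=6$ it is zero or $\St(V)\otimes\det$, which is admissible.
So it suffices to show that $A^2$ is not admissible.

Let $Y\subset\cH^2$ be the set of non-orthogonal pairs. It is a
non-compact open $G$-orbit. Let $E$ be the space of alternating
functions in $C_c^\infty(Y,\Lambda)$. A linearly dependent triple in
$\cH$ either spans a totally isotropic space or has a repeated entry.
Hence $\delta$ maps $E$ to $A^2$. Its kernel lies in the admissible
representation $A^1$.

Choose a compact open subgroup $G_0\subset G$ none of whose elements
has the eigenvalue $-1$. An isometry which interchanges two
non-orthogonal isotropic lines has this eigenvalue. So none of the
infinitely many $G_0$-orbits in $Y$ is stable under the interchange of
the two entries. These orbits are compact and open. Thus $E^{G_0}$ is
infinite, and so is $(A^2)^{G_0}$.

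(b) Poincar\'e duality (\cite{B}, 7.3) gives
$$H^r(X,\Lambda(d))=\mathrm{Hom}(H_c^{2d-r}(X,\Lambda),\Lambda).$$
By the theorem $H_c^{2d-1}(X,\Lambda)=A^1(1-d)$. So $\Gamma_K$ acts
trivially on $H^1(X,\Lambda(1))$, and hence on the span of all $d$-fold
cup products in $H^d(X,\Lambda(d))$.

Let $H\subset V$ be a hyperbolic plane. Its orthogonal complement has
dimension at least three, so it contains an anisotropic plane $U$. The
space $U^\perp$ is non-degenerate and isotropic. It is therefore
spanned by isotropic lines, and $\oo(U^\perp)\neq0$. Consequently
$B_{0,0}\neq0$. So $\Gamma_K$ acts non-trivially on $H_c^d(X,\Lambda)$,
and also on its dual $H^d(X,\Lambda(d))$. \qed

\begin{thebibliography}{CDHN}

\bibitem[B]{B} V. Berkovich, {\it \'Etale cohomology for
non-Archimedean analytic spaces}, Publ. Math. IH\'ES {\bf 78} (1993),
5--161.

\bibitem[BS]{BS} A. Borel, J.-P. Serre, {\it Cohomologie d'immeubles et
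de groupes $S$-arithm\'etiques}, Topology {\bf 15} (1976), 211--232.

\bibitem[BW]{BW} A. Bj\"orner, J. Walker, {\it A homotopy
complementation formula for partially ordered sets}, European J.
Combin. {\bf 4} (1983), 11--19.

\bibitem[BZ]{BZ} J. Bernstein, A. Zelevinsky, {\it Representations of
the group $GL(n,F)$ where $F$ is a non-archimedean local field},
Russian Math. Surveys {\bf 31} (1976), no. 3, 1--68.

\bibitem[CDHN]{CDHN} P. Colmez, G. Dospinescu, J. Hauseux,
W. Nizio\l, {\it $p$-adic \'etale cohomology of period domains},
Math. Ann. {\bf 381} (2021), 105--180.

\bibitem[CDN]{CDN} P. Colmez, G. Dospinescu, W. Nizio\l,
{\it Cohomology of $p$-adic Stein spaces}, Invent. Math. {\bf 219}
(2020), 873--985.

\bibitem[DGL]{DGL} H. Darmon, L. Gehrmann, M. Lipnowski, {\it Rigid
meromorphic cocycles for orthogonal groups}, arXiv:2308.14433.

\bibitem[DV]{DV} H. Darmon, J. Vonk, {\it Singular moduli for real
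quadratic fields: a rigid analytic approach}, Duke Math. J. {\bf 170}
(2021), 23--93.

\bibitem[F]{F} J. Folkman, {\it The homology groups of a lattice},
J. Math. Mech. {\bf 15} (1966), 631--636.

\bibitem[GS]{GS} L. Gehrmann, S. Sprehe, {\it On the abundance of rigid
meromorphic cocycles for quadratic forms in four variables},
arXiv:2609.24309.

\bibitem[IS]{IS} A. Iovita, M. Spiess, {\it Logarithmic differential
forms on $p$-adic symmetric spaces}, Duke Math. J. {\bf 110} (2001),
253--278.

\bibitem[O1]{O1} S. Orlik, {\it The cohomology of period domains for
reductive groups over local fields}, Invent. Math. {\bf 162} (2005),
523--549.

\bibitem[O2]{O2} S. Orlik, {\it The continuous cohomology of period
domains over local fields}, preprint, 2005.

\bibitem[SS]{SS} P. Schneider, U. Stuhler, {\it The cohomology of
$p$-adic symmetric spaces}, Invent. Math. {\bf 105} (1991), 47--122.

\end{thebibliography}

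\end{document}
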